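# Associativity of the operator product expansion: the sharp rate in $\varphi^4_4$, and the sine-Gordon model at finite coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holland and Hollands proved that the operator product expansion (OPE) of $\varphi^4_4$ theory is associative at each order $r$ of perturbation theory. We improve their theorem in two ways. In the same model, we prove a remainder bound with the optimal exponential rate and a polynomial prefactor whose degree is linear in $r$ rather than exponential. We also prove absolute convergence of all nested expansions. We then go beyond perturbation theory: the sine-Gordon model with $\beta^2<4\pi$ has a convergent, associative OPE at every real coupling, on the same domain and with the same exponential rate.

## 1. Known results and new results

Let $\mathcal O_A$ be local fields of dimensions $[A]$, and let $2\le M<N$. Associativity, proposed as an axiom by Hollands [3], is the identity

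$$\mathcal C^B_{A_1\dots A_N}(x_1,\dots,x_N)=\sum_C \mathcal C^C_{A_1\dots A_M}(x_1,\dots,x_M)\,\mathcal C^B_{CA_{M+1}\dots A_N}(x_M,\dots,x_N)\tag{1}$$

for distinct points with

$$\xi:=\frac{\max_{i\le M}|x_i-x_M|}{\min_{j>M}|x_j-x_M|}<1 .$$

### Known results

**In perturbation theory.** Let $R^D_r$ be the error at order $g^r$ when the sum in (1) is restricted to $[C]\le D$. Put $a=\sum_i[A_i]$, $\lambda=\min_{i\ne j}|x_i-x_j|$ and $L=\max_i|x_i-x_N|$. Improving on [2], Holland and Hollands [1, Theorem 1] proved for $\varphi^4_4$ theory of mass $m>0$ that

$$|R_r^D|\le K\,\xi^{(D+1)/2}\Big(\frac{D+2}{\sqrt\xi-\xi}\Big)^{c(r)(a+[B])}\frac{\max(L,1/m)^{[B]+1}}{\lambda^{a+1}} .\tag{2}$$

Their proof gives $c(r)$ of order $8^{r+1}$. Optimising a parameter in their Theorem 2 replaces $\xi^{D/2}$ by $\xi^D$, but the polynomial degree remains of order $8^{r+1}(a+[B])$.

For several simultaneous expansions, described by a tree, their bound gives absolute convergence only on a very small domain. The ratio $\xi$ at every vertex off one branch must be less than $2^{-8^{r+1}(a+[B]+4r+3)}$.

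The massless case of (1) is also treated in [1]. Fröb and Holland [4] extended (1) to massless renormalisable theories, including Yang–Mills theory. Order-by-order convergence inside correlation functions is proved in [5].

**Beyond perturbation theory.** To my knowledge, (1) has been obtained only for free theories and for conformal theories, including the massless Thirring model [6]. Bostelmann [7] derives an asymptotic OPE from a phase space condition.

For the sine-Gordon model, Karrila, Virtanen and Webb [8] determine the singular terms of OPEs of derivative fields when $\beta^2<4\pi$. For the model with a bare mass and $\beta^2<6\pi$, Gubinelli and Paulovics [9] construct composite fields and an associative product of observables at distinct points, and prove that the correlations are smooth. These results do not give a convergent expansion in local fields.

### New results

**Theorem 1.** *Consider the OPE coefficients of massive $\varphi^4_4$ theory, as defined in [1], at any order $r$.*

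*(a) Put $q=2a+10r+1$. For every $\varepsilon>0$ there is $K$, independent of $D$, $m$ and the points, such that for $\xi<1$*

$$|R_r^D|\le K\,\xi^{D+1}\,\frac{(D+2)^{q}}{(1-\xi)^{q+1}}\;\frac{L^{[B]}}{\lambda^{a}}\Big(\frac{\max(L,1/m)}{\lambda}\Big)^{\varepsilon}.\tag{3}$$

*(b) Consider an iterated expansion along any rooted tree with leaves $x_1,\dots,x_N$. Suppose each vertex can be given a closed ball, centred at its point, so that the balls of its children are disjoint and lie in the interior of its own ball. Then the multiple series, grouped by the dimensions of the intermediate fields, converges absolutely to the $N$-point coefficient. For example, expanding two pairs about $x_2$ and $x_4$ gives an absolutely convergent series if*

$$|x_1-x_2|+|x_3-x_4|<|x_2-x_4|.\tag{4}$$

*(c) Already at $r=0$, neither the exponential rate in (3) nor the condition (4) can be improved in general.*

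The bound (3) implies (2). The second theorem removes the restriction to perturbation theory, in an interacting theory that is not conformal.

**Theorem 2.** *Consider the two-dimensional model with action $\int\frac12(\nabla\phi)^2+g:\!\cos\beta\phi\!:$, where $0<\beta^2<4\pi$ and $g\in\mathbb R$ is arbitrary. Its space of local fields (§3.1) has a basis $(\mathcal O_A)$, with the same dimensions and multiplicities as at $g=0$, and there are coefficients $\mathcal C^B_{A_1\dots A_N}$, defined for all distinct points of $\mathbb R^2$, with the following properties.*

*(a) The identity (1) holds whenever $\xi<1$. For every $\xi'>\xi$, the sum of the absolute values of the terms with $[C]>D$ is $O(\xi'^D)$.*

*(b) For $\xi<1$, and with the same tail bound,*

$$\Big\langle\prod_{i\le N}\mathcal O_{A_i}(x_i)\Big\rangle_\Omega=\sum_C\mathcal C^C_{A_1\dots A_M}(x_1,\dots,x_M)\Big\langle\mathcal O_C(x_M)\prod_{j>M}\mathcal O_{A_j}(x_j)\Big\rangle_\Omega .$$

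*Here $\Omega$ is any bounded open interaction region containing the points and the open disc of radius $\min_{j>M}|x_j-x_M|$ about $x_M$. The coefficients do not depend on $\Omega$.*

*(c) The coefficients are real analytic, Euclidean covariant, and compatible with complex conjugation. For a fixed base point they are symmetric and unchanged by inserting the identity field. They satisfy $\mathcal C^B_{A_1\dots A_N}(\epsilon x)=O(\epsilon^{[B]-a})$ as $\epsilon\downarrow0$.*

In a non-conformal theory each field can be redefined by adding fields of lower dimension. Finding a choice for which the series converge is part of Theorem 2.

I do not claim that the degree $q$ is optimal. Massless $\varphi^4_4$ theory, gauge theories and the range $\beta^2\ge4\pi$ are not treated.

**Ideas used.** Both proofs treat operator products as bounded maps attached to disjoint balls. This is Segal's viewpoint; see [11] for recent results of this kind in conformal theories. Formula (12) below has the form of the variational formula of [10]. The proof of Theorem 2 combines the logarithmic convexity method of Agmon and Nirenberg [12] with the Bernstein–Walsh argument from polynomial approximation.

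Throughout, constants $K$ and $C$ may change from line to line.

## 2. Proof of Theorem 1

### 2.1 Definitions

Let $V$ be the space of polynomials in the symbols $\partial^\alpha\varphi$. Let $V^n$ be the part with $n$ factors of $\varphi$, and let $P_d$ project onto dimension $d$.

A monomial $v=\partial^{\alpha_1}\varphi\cdots\partial^{\alpha_n}\varphi$ acts on holomorphic germs at $0\in(\mathbb C^4)^n$ by
$$v(F)=\partial_{z_1}^{\alpha_1}\cdots\partial_{z_n}^{\alpha_n}(\operatorname{Sym}F)(0).$$

Write $\mathbf v=(v_1(x_1),\dots,v_N(x_N))$. Its OPE about a base point $x_0$ is denoted $\mathcal C(\mathbf v|x_0)=\sum_rg^r\mathcal C_r(\mathbf v|x_0)$, with values in $\prod_dP_dV$. The base point may coincide with one of the $x_i$.

Let $\mathcal C_{r,c}$ be the part of $\mathcal C_r$ with $c$ contractions. It sends inputs with $n$ factors in total to outputs with $n+4r-2c$ factors.

At order zero the coefficients are given by Wick's theorem. Give each factor $k$ of $v_i$ the variable $u_k=x_i+z_k$. For symmetric polynomials $F$,

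$$\mathcal C_{0,c}(\mathbf v|x_0)(F)=\sum_\pi(v_1\otimes\dots\otimes v_N)\Big[\prod_{\{k,l\}\in\pi}G(u_k-u_l)\;F\big((u_k-x_0)_{k\text{ unpaired}}\big)\Big].\tag{5}$$

Here $\pi$ runs over sets of $c$ disjoint pairs of factors located at different points. The propagator is

$$G(x)=\frac1{4\pi^2}\int_m^\infty e^{-\mu|x|}\sqrt{\mu^2-m^2}\,d\mu .\tag{6}$$

Put $\mathfrak L=\varphi^4/4!$ and $Y(y)v=\mathcal C(\mathfrak L(y),v(0)|0)$. Split $Y=Y^++Y^-$, where $Y^+=\sum_{e>d}P_eYP_d$. The higher orders are defined by

$$\partial_g\mathcal C(\mathbf v|x_0)=-\int d^4y\,\Big[\mathcal C(\mathfrak L(y),\mathbf v|x_0)-\sum_i\mathcal C(\dots,Y^-(y-x_i)v_i,\dots|x_0)-Y^+(y-x_0)\,\mathcal C(\mathbf v|x_0)\Big].\tag{7}$$

For $x_0=x_N$ this is exactly the definition in [1]. The recursion preserves translation invariance and symmetry in the inputs, and the indices $(r,c)$ add under composition. Convergence of the integral is proved below. No estimate from [1] is used.

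**Norms.** Identify $z\in\mathbb C^4$ with the matrix $z_4+i\sum_{k\le3}z_k\sigma_k$, where $\sigma_k$ are the Pauli matrices. Let $\|z\|$ be its operator norm. Then $z\cdot z=\det z$, and a real vector $x$ corresponds to $|x|$ times a unitary matrix.

For $v\in V^n$ put
$$|v|=\sup\{|v(F)|: F\text{ is holomorphic with }|F|\le1\text{ on }\max_k\|z_k\|<1\}.$$
For general $v$, sum these norms over $n$. By scaling, for $v\in P_dV^n$,

$$|v(F)|\le\sigma^{n-d}|v|\sup_{\max\|z_k\|<\sigma}|F|.\tag{8}$$

Symmetrising $F$ does not increase its supremum. By Cauchy's formula, neither does taking a homogeneous Taylor component.

### 2.2 The main estimate

A *packing* is a family of disjoint open balls $B(x_i,\rho_i)\subset B(x_0,R)$ in $\mathbb R^4$. The balls may touch. The packing is *strict* if the closures of the inner balls are disjoint and lie in the open outer ball.

**Proposition 3.** *At every order $r$ the coefficients are well defined, and the following hold.*

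*(i) Let $0<\delta\le\frac12$ with $\delta(r+c)\le\frac12$, and put $p(r,c)=(2+\delta)c+6r$. For every packing, and all $v_i\in P_{d_i}V$ with at most $n$ factors in total,*

$$|P_d\,\mathcal C_{r,c}(\mathbf v|x_0)|\le K\,\Lambda^{p(r,c)}\,(m\rho)^{-\delta c}\,(R/\rho)^{\delta r}\,R^d\prod_i\rho_i^{-d_i}|v_i|.\tag{9}$$

*Here $\Lambda=1+d+\sum d_i$ and $\rho=\min\rho_i$, and $K$ depends only on $N,n,r,\delta$.*

*(ii) Let $1\le M\le N$ and $\max_{i\le M}|x_i-z|<\min_{j>M}|x_j-z|$, with $\min\emptyset=\infty$. Put $w=\mathcal C(v_1(x_1),\dots,v_M(x_M)|z)$. Then, at order $r$,*
$$\mathcal C(\mathbf v|x_0)=\sum_e\mathcal C\big((P_ew)(z),v_{M+1}(x_{M+1}),\dots,v_N(x_N)\,|\,x_0\big).$$

*(iii) $\mathcal C_{r,0}=0$ if $r\ge1$.*

We record a consequence of (i). Let $\mathcal F_\rho$ be the completion of $\bigoplus_{n\le n_0}V^n$ in the norm $\sum_d\rho^{-d}|P_dv|$. The finite bound $n_0$ is suppressed from the notation.

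For a strict packing, apply (9) with slightly larger $\rho_i$ and slightly smaller $R$. The resulting geometric factors absorb the power of $\Lambda$, so

$$\mathcal C_r:\ \mathcal F_{\rho_1}\times\dots\times\mathcal F_{\rho_N}\to\mathcal F_R\quad\text{is bounded.}\tag{10}$$

The bound is uniform when the radii and gaps stay bounded above and below. In particular, the series in (ii) converges absolutely. Whenever (ii) holds, it extends by continuity to inputs in the completions attached to strictly nested balls.

### 2.3 Order zero

Let $x$ be real, let $w\in\mathbb C^4$, and suppose $\gamma:=|x|-\|w\|>0$. Factoring the determinant gives $(x+w)^2=\zeta_1\zeta_2$ with $|\zeta_j-|x||\le\|w\|$. Thus $\operatorname{Re}\zeta_j\ge\gamma$.

It follows that the principal square root of $(x+w)^2$ is holomorphic in $w$. Its real part is at least $\gamma$, because $\cos^2\frac{\alpha_1+\alpha_2}2\ge\cos\alpha_1\cos\alpha_2$ for $\alpha_j=\arg\zeta_j$. Inserting $\sqrt{\mu^2-m^2}\le\mu(\mu/m)^\delta$ into (6) gives
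$$|G(x+w)|\le\gamma^{-2}(m\gamma)^{-\delta}.$$

Now apply (8) to (5), using the radius $(1-\frac1{2\Lambda})\rho_i$ for $v_i$. Shrinking the radii in this way costs only a bounded factor.

A contraction between $x_i$ and $x_j$ has $\gamma\ge(\rho_i+\rho_j)/2\Lambda$. It is therefore bounded by
$$K\Lambda^{2+\delta}(\rho_i\rho_j)^{-1}(m\rho)^{-\delta}.$$

Suppose $n'$ factors are unpaired. Only the component of $F$ of degree $d-n'$ contributes. Since $\|u_k-x_0\|\le R$, this component is bounded by $R^{d-n'}$.

Multiplying these bounds gives (9), with an extra factor $\rho_i/R\le1$ for each unpaired factor of $v_i$. This proves (i).

For (ii), split each pairing $\pi$ into the pairs inside $\{x_1,\dots,x_M\}$ and the others. The other propagators, together with $F$, are holomorphic in the cluster variables on a balanced domain $\max\|u_k-z\|<\sigma$, for some $\sigma>\max_{i\le M}|x_i-z|$. This holds uniformly for the remaining variables near their base values.

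The sum over $e$ is the expansion of this holomorphic function into homogeneous polynomials in the $u_k-z$. That expansion converges locally uniformly with all derivatives, which proves (ii).

### 2.4 The induction step

Assume Proposition 3 through order $r$, for all $N$ and $n$.

**Step 1: terms without contractions.** The map $\mathcal C_{0,0}$ is multiplication of Taylor series. Hence $Y^-_{0,0}=0$, and the first and last terms of (7) cancel at index $(0,0)$. At index $(r,0)$ with $r\ge1$, every term vanishes by (iii). This proves (iii) at order $r+1$. It also shows that every nonzero term of $Y^-$ has $c\ge1$.

**Step 2: the integrated vertex.** Apply (9) to the packing
$$B(0,(1-\eta)|y|),\quad B(y,\eta|y|)\ \subset\ B(0,(1+\eta)|y|),\qquad \eta=\frac1{2+d+e}.$$
For $r'\le r$ this gives
$$\|P_eY_{r',c}(y)P_d\|\le K(1+d+e)^{p(r',c)+9/2}(m|y|)^{-\delta c}|y|^{e-d-4}.$$

Define
$$Z(\sigma)=\int_{|y|<\sigma}Y^+(y)\,d^4y-\int_{|y|>\sigma}Y^-(y)\,d^4y .$$
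The first integral converges because $e-d\ge1>\delta c$. The second converges because $e\le d$ and $c\ge1$. We obtain

$$\|P_eZ_{r',c}(\sigma)P_d\|\le K(1+d+e)^{p(r',c)+9/2}(m\sigma)^{-\delta c}\sigma^{e-d}.\tag{11}$$

The same bound holds with the norms inside the integrals. In particular, $Z_{r'}(\sigma):\mathcal F_{\sigma'}\to\mathcal F_{\sigma''}$ is bounded whenever $\sigma'<\sigma<\sigma''$.

**Step 3: a local form of the recursion.** Take a strict packing $B(x_i,\sigma_i)\subset B(x_0,\sigma_0)$. Put $\Omega=B(x_0,\sigma_0)\setminus\bigcup_iB(x_i,\sigma_i)$.

By (ii), the first term of the integrand in (7) equals

- $\mathcal C(\dots,Y(y-x_i)v_i,\dots|x_0)$ when $y\in B(x_i,\sigma_i)$;
- $Y(y-x_0)\mathcal C(\mathbf v|x_0)$ when $y\notin B(x_0,\sigma_0)$.

Substituting and collecting terms gives, through order $g^r$,

$$-\partial_g\mathcal C(\mathbf v|x_0)=\int_\Omega\mathcal C(\mathfrak L(y),\mathbf v|x_0)\,d^4y+\sum_i\mathcal C(\dots,Z(\sigma_i)v_i,\dots|x_0)-Z(\sigma_0)\,\mathcal C(\mathbf v|x_0).\tag{12}$$

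By (10) and (11), all sums and integrals here converge absolutely. This justifies the rearrangement and shows that (7) converges.

**Step 4: proof of (i).** Given a packing, use (12) with
$$\eta=\frac1{4\Lambda},\qquad\sigma_i=(1-\eta)\rho_i,\qquad\sigma_0=(1+\eta)R .$$
We bound the part of index $(r,c)$ on the right of (12). Write $p=p(r,c)$ and
$$W=(m\rho)^{-\delta c}(R/\rho)^{\delta r}R^d\prod_i\rho_i^{-d_i}|v_i|.$$

For $y\in\Omega$ let $t(y)=\min_i|y-x_i|$. The balls $B(x_i,(1-2\eta)\rho_i)$ and $B(y,\eta t(y)/4)$ form a packing of $B(x_0,(1+2\eta)R)$. Its smallest radius is at least $\rho/(32\Lambda)$. By (9), the first term of (12) is at most
$$KW\Lambda^{p+9/2}\int_\Omega t(y)^{-4}d^4y\le KW\Lambda^{p+9/2}\log(4R/\rho).$$

For the other terms, apply (9) to the original packing, together with (11). Since $p(r,c)$ is additive in $(r,c)$, these terms are bounded by
$$KW\sum_e(\Lambda+e)^{p+9/2}(1-\eta)^{e-d_i}\qquad\text{and}\qquad KW\sum_e(\Lambda+e)^{p+9/2}(1+\eta)^{d-e}.$$
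Both expressions are at most $KW\Lambda^{p+11/2}$.

The total is at most $KW\Lambda^{p+6}(R/\rho)^\delta$. This is (9) at order $r+1$.

**Step 5: proof of (ii).** Choose $\sigma$ strictly between $\max_{i\le M}|x_i-z|$ and $\min_{j>M}|x_j-z|$. Choose $\sigma_1,\dots,\sigma_N$ small and $\sigma_0$ large.

Apply $-\partial_g$ to $\mathcal C(w(z),v_{M+1},\dots,v_N|x_0)$ and use the Leibniz rule. Apply (12) to $w$, with outer radius $\sigma$. Apply it also to the outer coefficient, with inner radius $\sigma$ at $z$. The bounds (10) and (11) justify all interchanges of sums and integrals.

The two terms $\pm\mathcal C((Z(\sigma)w)(z),\dots|x_0)$ cancel. In every remaining term, the two coefficients combine by (ii) at order $r$. The two integration regions are $\Omega\cap B(z,\sigma)$ and $\Omega\setminus B(z,\sigma)$.

The result is therefore the right side of (12) for $\mathbf v$. This proves (ii) at order $r+1$ and completes the proof of Proposition 3. ∎

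### 2.5 Deduction of Theorem 1

**(a)** Let $s$ and $s'$ be the numerator and denominator of $\xi$. To bound the terms of dimension $e$ in (1), put $\rho=\lambda/(2e+2)$. Use (9) with the two packings
$$B(x_i,\rho)\subset B(x_M,s+\rho)\quad(i\le M),$$
$$B(x_M,s'-\rho),\ B(x_j,\rho)\subset B(x_N,2L)\quad(j>M).$$

Since $s,s'\ge\lambda$, we have $((s+\rho)/(s'-\rho))^e\le3\xi^e$. The total number $c$ of contractions satisfies $2c\le a+4r$. Choose $\delta$ with $\delta(r+c)\le\min(\varepsilon,\frac12)$.

The total power of $e+1$ is $p(r,c)+\delta(r+c)+a\le q$. So the sum of the terms of dimension $e$ is bounded by
$$K(e+1)^q\xi^e\,L^{[B]}\lambda^{-a}\big(\max(L,1/m)/\lambda\big)^\varepsilon.$$
By (ii), $R_r^D$ is the sum over $e>D$. Now (3) follows from
$$\sum_{e>D}(e+1)^q\xi^e\le q!\,(D+2)^q\,\xi^{D+1}(1-\xi)^{-q-1}.$$

**(b)** Compose the bounded maps (10) along the tree. Their norms are $\ell^1$ norms in the dimension, so the multiple series converges absolutely. Repeated use of (ii) identifies its sum.

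**(c)** Regard $G$ as a function of the radius. By (6), $(-1)^kG^{(k)}(1)\asymp(k+1)!$.

Take the fields $\varphi,\varphi,\varphi^2$ and $B=\mathbf 1$. Let $|x_2-x_3|=1$, with $x_1$ on the segment between $x_2$ and $x_3$. The terms of dimension $k+2$ sum to $2G(1)|G^{(k)}(1)|\xi^k/k!$. Hence $R_0^D\asymp D\xi^D$ as $D\to\infty$.

Next take four fields $\varphi$ and $B=\mathbf 1$, with the points on a line in the order $x_1,x_2,x_4,x_3$. Let the successive gaps be $u,1,v$. For $k,l\ge1$, the term of dimensions $(k+2,l+2)$ has modulus at least
$$G(1)\,|G^{(k+l)}(1)|\,\frac{u^kv^l}{k!\,l!}.$$
The sum of these quantities diverges when $u+v\ge1$. ∎

## 3. Proof of Theorem 2

This section is independent of §2, and some letters are reused. Put
$$\Delta=\frac{\beta^2}{4\pi}\in(0,1),\qquad\theta=\frac\Delta2,\qquad\kappa=2-\Delta .$$

### 3.1 The model and its local fields

**The free field.** Let $\varphi=\beta\phi$ be the whole-plane Gaussian free field modulo $2\pi$, with uniformly distributed zero mode and covariance $-2\Delta\log|x-y|$. Its law is invariant under Euclidean motions and dilations.

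About any centre $z\in\mathbb R^2=\mathbb C$, it has the standard decomposition
$$\varphi(z+e^{t+i\alpha})=\varphi^0_t+\sum_{k\ge1}\sqrt{2\Delta/k}\,\big(u^k_t\cos k\alpha+v^k_t\sin k\alpha\big).$$
The components are independent and stationary. The process $\varphi^0$ is Brownian motion on $\mathbb R/2\pi\mathbb Z$ with variance parameter $2\Delta$. The processes $u^k,v^k$ are Ornstein–Uhlenbeck processes of variance $1$ and rate $k$.

Together they form a reversible Markov process $X_t=X^z_t$. Given $X^z_t$, the fields inside and outside the circle of radius $e^t$ about $z$ are independent.

Let $\mathcal H$ be the $L^2$ space of the stationary law, and let $e^{-tH}$ be the transition semigroup. The spectrum of $H$ is $\{\Delta j^2+l:j\in\mathbb Z,\ l\in\mathbb N_0\}$. Write the distinct eigenvalues as $0=d_0<d_1<\cdots$. Then $k+1\le C(1+d_k)^{3/2}$. By the usual bound for integer partitions, the number of eigenvalues $\le D$, counted with multiplicity, is $e^{O(\sqrt D)}$.

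By Nelson's theorem [13], and boundedness of the heat kernel on the circle, $e^{-\tau H}:L^{p_0}\to L^{p_1}$ is bounded whenever $\tau>0$, $p_0>1$ and $p_1-1\le e^{2\tau}(p_0-1)$.

Consequently, for $2\le p<1+e^{2\tau}$ there are $q,K<\infty$ such that, for every random variable $F$,

$$\big\|E[F\,f(X_s)\mid X_{s+\tau}]\big\|_{L^p}\le K\|F\|_{L^q}\|f\|_{L^2}.\tag{13}$$

To see this, use the conditional Hölder inequality with an exponent $b>1$ close to $1$, and apply hypercontractivity to $|f|^b$.

**The interaction.** For bounded real $f$ with bounded support, let
$$S(f)=\lim_{\epsilon\to0}\epsilon^{-\Delta}\int f(x)\cos\varphi_\epsilon(x)\,dx,$$
where $\varphi_\epsilon$ is the circle average. Write $S(\Omega)=S(1_\Omega)$.

We use the following classical facts for $\Delta<1$ [14, 15]. The limit exists in every $L^p$ with $p<\infty$, and its odd moments vanish. If $f$ is supported in a fixed square $Q$, then
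$$E\,S(f)^{2k}\le\|f\|_\infty^{2k}\int_{Q^{2k}}\frac{\prod_{i<j}|x_i-x_j|^{2\Delta}|y_i-y_j|^{2\Delta}}{\prod_{i,j}|x_i-y_j|^{2\Delta}}\,dx\,dy\le\|f\|_\infty^{2k}C^kk^{\Delta k}.$$
The last inequality is the stability bound for the neutral Coulomb gas. Summing the exponential series gives

$$E\,e^{S(f)}\le\sum_k\frac{(C\|f\|^2_\infty)^k}{(k!)^{2-\Delta}}\le\exp\big(C\|f\|_\infty^{1/(1-\theta)}\big).\tag{14}$$

**Local fields.** Let $B_t$ be the disc of radius $e^t$ about $z$. For $s\le t$ define
$$(U(t,s)f)(X_t)=E\big[f(X_s)\,e^{-gS(B_t\setminus B_s)}\mid X_t\big].$$
These operators do not depend on $z$. They are bounded on $\mathcal H$ by (13) and (14). The Markov property gives $U(t,t')U(t',s)=U(t,s)$. They commute with $O(2)$ and with complex conjugation.

A *local field* is an insertion at a point with at most power-law growth. Precisely, let $V_{\le D}$ be the space of maps $\psi:\mathbb R\to\mathcal H$ such that
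$$U(t,s)\psi(s)=\psi(t)\quad(s\le t),\qquad\|\psi(s)\|=O(e^{-Ds})\quad(s\to-\infty).$$
The space of local fields is $V=\bigcup_DV_{\le D}$. By (13), the same growth bound holds in every $L^p$ with $p<\infty$.

The identity field is $\mathbf 1(t)=E[e^{-gS(B_t)}\mid X_t]$. The remark after Lemma 4 identifies the other basic fields.

For a disc $B$ with centre $z$ and radius $e^t$, write $\psi[B]=\psi(t)(X^z_t)$. Given distinct points $x_i\in\Omega$, choose disjoint discs $D_i\subset\Omega$ centred at them, and put

$$I_\Omega=\prod_i\psi_i[D_i]\;e^{-gS(\Omega\setminus\bigcup D_i)}.\tag{15}$$

This variable lies in every $L^p$ with $p<\infty$. The correlation functions are
$$\Big\langle\prod_i\psi_i(x_i)\Big\rangle_\Omega=\frac{E\,I_\Omega}{E\,e^{-gS(\Omega)}}.$$
By the Markov property, they do not depend on the radii of the $D_i$.

### 3.2 Two inequalities that replace scale invariance

Write $V_k=V_{\le d_k}$ and $V_{-1}=0$.

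**Lemma 4.** *For $d_k\le D<d_{k+1}$ one has $V_{\le D}=V_k$. The dimension of $V_k$ equals the rank of $1_{H\le d_k}$. Rotations act on $V_k$ with angular frequencies of modulus at most $d_k$.*

*For every $T$ there is $C_T$ such that, with $\omega_k=\exp(C_T(1+d_k)^\theta)$, and for all $s\le t\le T$,*

$$\|\psi(s)\|\le\omega_k\,e^{d_k(t-s)}\|\psi(t)\|\qquad(\psi\in V_k),\tag{16}$$

$$\min_{\psi\in V_{k-1}}\|U(t,s)f-\psi(t)\|\le\omega_k\,e^{-d_k(t-s)}\|f\|\qquad(f\in\mathcal H).\tag{17}$$

*Proof.* **Step 1: a form bound.** Let $S_n(f)$ be the conditional expectation of $S(f)$ given the whole paths of $\varphi^0$ and of $u^k,v^k$ for $k\le n$. For radial $f$ supported in an annulus, Gaussian integration gives
$$S_n(f)=\int e^{\kappa t}f(e^t)\,W_n(X_t)\,dt,\qquad W_n=e^{\Delta\sum_{k\le n}1/k}\int_0^{2\pi}\cos\varphi^{\le n}(\alpha)\,d\alpha .$$
Here $\varphi^{\le n}$ is the truncated Fourier series. So $W_n$ is a bounded, real, rotation-invariant function.

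By Jensen's inequality, (14) holds for $S_n$, uniformly in $n$. Together with martingale convergence, this gives $e^{S_n(f)}\to e^{S(f)}$ in every $L^q$ with $q<\infty$.

The Feynman–Kac formula, (13) and (14) give, for real $\mu$,
$$\|e^{-(H+\mu W_n)}\|\le K\exp(C|\mu|^{1/(1-\theta)}).$$
Hence $H+\mu W_n\ge-C|\mu|^{1/(1-\theta)}$ when $|\mu|\ge1$.

For a unit vector $f\in\operatorname{Dom}H$, put $h=\langle f,(1+H)f\rangle$ and choose $\mu=\pm h^{1-\theta}$. This yields

$$|\langle f,W_nf\rangle|\le C\,h^\theta,\qquad\text{uniformly in }n.\tag{18}$$

**Step 2: approximate evolutions.** Let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
$$H_n(t)=H+g\,\chi(t+n)\,e^{\kappa t}W_n .$$
Let $U_n(t,s)$ be the evolution operator of $\dot\psi=-H_n(t)\psi$. The perturbation is bounded and smooth in $t$. So this equation and its adjoint have classical solutions for data in $\operatorname{Dom}H$.

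For $n\ge1-s$, the Feynman–Kac formula expresses $U_n(t,s)$ by the formula for $U(t,s)$, with $S_n$ in place of $S$. Thus $U_n(t,s)\to U(t,s)$ in norm, by (13).

Let $E^n_k$ be the space of solutions on $\mathbb R$ that lie in $1_{H\le d_k}\mathcal H$ for $t\le-n$. Put $E^n_{-1}=0$. We first prove (16) and (17) for $U_n$ and $E_k^n$, with constants independent of $n$.

For a unit vector $f$, let $\nu=\langle f,H_n(t)f\rangle$. By (18), there is $b=b(T)$ such that, for $t\le T$,

$$\langle f,(1+H)f\rangle\le2(\nu+b),\qquad|\langle f,\dot H_n(t)f\rangle|\le Ce^{\kappa t}(\nu+b)^\theta .\tag{19}$$

**Step 3: the inequality (16).** Let $0\ne\psi\in E_k^n$ and put $f=\psi/\|\psi\|$. Differentiation gives
$$\frac d{dt}\log\|\psi\|=-\nu,\qquad\dot\nu=\langle f,\dot H_nf\rangle-2\|(H_n-\nu)f\|^2\le Ce^{\kappa t}(\nu+b)^\theta .$$
For $t\le-n$ we have $\nu\le d_k$. Integrating the inequality for $(\nu+b)^{1-\theta}$ gives $\nu+b\le C(1+d_k)$ up to time $T$. In particular, $\psi$ does not vanish.

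Substituting this bound back into the inequality for $\dot\nu$ gives

$$\nu(t)\le d_k+Ce^{\kappa t}(1+d_k)^\theta .\tag{20}$$

Integrating from $s$ to $t$ proves (16).

**Step 4: the inequality (17).** Take a unit vector $\ell\in\operatorname{Dom}H$ orthogonal to $E^n_{k-1}(t)$. Since $E^n_{k-1}(t)$ is a finite-dimensional subspace of $\operatorname{Dom}H$, such vectors are dense in the unit sphere of its orthogonal complement.

Put $\ell(s)=U_n(t,s)^*\ell$ and $f=\ell(s)/\|\ell(s)\|$. Now
$$\frac d{ds}\log\|\ell(s)\|=\nu,\qquad\dot\nu=\langle f,\dot H_nf\rangle+2\|(H_n-\nu)f\|^2\ge-Ce^{\kappa s}(\nu+b)^\theta .$$
Thus $\nu$ stays bounded as $s$ decreases, and $\ell(s)$ never vanishes.

For every $s\le t$, the vector $\ell(s)$ is orthogonal to $E^n_{k-1}(s)$. Hence $\nu(s)\ge d_k$ when $s\le-n$. Wherever $\nu<d_k$, we have $\dot\nu\ge-Ce^{\kappa s}(1+d_k)^\theta$. Therefore
$$\nu(s)\ge d_k-Ce^{\kappa s}(1+d_k)^\theta\qquad(s\le t).$$
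Integration gives $\|\ell(s)\|\le\omega_ke^{-d_k(t-s)}$. This is (17), by duality.

**Step 5: the limit.** Choose bases of $E^n_k$ that are orthonormal at time $0$. At each negative integer time, they are bounded in the form domain of $H$, by (16), (19) and (20). That domain embeds compactly in $\mathcal H$.

A diagonal subsequence therefore converges at all negative integer times. Since $U_n\to U$, it converges at all times. The limits are orthonormal at time $0$ and span a space $E_k$ of solutions for $U$. This space has the stated dimension and angular frequencies, and it satisfies (16). So $E_k\subset V_k$.

The minimisers in (17) are bounded at time $t$. They are then bounded at time $0$, by (16) or by forward evolution. So their coordinates in our bases are bounded, and (17) passes to the limit with $E_{k-1}$ in place of $V_{k-1}$.

Finally, let $\psi\in V_{\le D}$ with $D<d_{k+1}$. Apply (17), with index $k+1$, to $f=\psi(s)$ and let $s\to-\infty$. This gives $\psi(t)\in E_k(t)$ for every $t$. By (16), an element of $E_k$ is determined by its value at any one time. Hence $\psi\in E_k$. ∎

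**Remark.** The usual fields $:\!e^{\pm i\varphi}\!:$ and $\nabla\varphi$ belong to $V$. They are the limits
$$\psi(t)=\lim_{s\to-\infty}e^{-ds}U(t,s)f,$$
with $f=e^{\pm i\varphi^0}$ and $d=\Delta$, or with $f=\sqrt{2\Delta}\,u^1,\ \sqrt{2\Delta}\,v^1$ and $d=1$.

Indeed, scaling and (14) give $\|U(s,s-\tau)f-e^{-d\tau}f\|\le Ce^{\kappa s}$ for $s\le0$ and $0\le\tau\le1$. By (17) with $k=0$, the operators $U(t,s)$ are uniformly bounded for $t\le T$. Since $\kappa>1\ge d$, the limits exist by telescoping, and they lie in $V_{\le d}$.

### 3.3 Choosing the basis

Fix $T$, and let $f\in\mathcal H$ be given at a time $s\le T$. Define $\Pi^T_kf\in V_k$ to be the field whose value at time $T$ is the orthogonal projection of $U(T,s)f$ onto $V_k(T)$. Put $\Pi^T_{-1}=0$.

By (17), the field $(\Pi_k^T-\Pi^T_{k-1})f$ has norm at most $\omega_ke^{-d_k(T-s)}\|f\|$ at time $T$. By (16), its norm at time $s$ is at most $\omega_k^2\|f\|$: the two exponential factors cancel. Summing over the levels up to $k$ and enlarging $C_T$, we get

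$$\|(\Pi^T_kf)(s)\|\le\exp\big(C_T(1+d_k)^\theta\big)\|f\|\qquad(s\le T).\tag{21}$$

**The operators $U(T,s)$ are injective.** Suppose $U(T,s)f=0$. Fix $t\in(s,T]$ and let $h=U(t,s)f$. Then $\Pi_k^Th=0$. So at time $t$ we have $h=(1-\Pi^T_k)(h-\psi(t))$ for every $\psi\in V_k$.

Apply (17) and (21) and let $k\to\infty$. Since $\theta<1$, this gives $h=0$. As $t\downarrow s$, we have $U(t,s)f\to f$ in $L^1$. Hence $f=0$.

We may therefore regard the copies $\mathcal H_t$ of $\mathcal H$ as an increasing family, with inclusions $U(t,s)$ and norms $\|\cdot\|_t$. Each contains $V$. Put $\mathcal H_\infty=\bigcup_t\mathcal H_t$. Call a linear map of finite rank on $\mathcal H_\infty$ *continuous* if it is bounded on each $\mathcal H_t$.

The projections $\Pi^T_k$ suffice for points within distance $e^T$ of the base point. The next lemma gives one choice that works at all distances.

**Lemma 5.** *There are continuous projections $\Pi_k:\mathcal H_\infty\to V_k$ with $\Pi_k\Pi_l=\Pi_{\min(k,l)}$. They commute with $O(2)$ and with conjugation. For all $t\in\mathbb R$ and $\varepsilon>0$,*
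$$\|\Pi_kf\|_t\le K_{t,\varepsilon}\,e^{\varepsilon d_k}\|f\|_t .$$

*Proof.* First, the continuous functionals are dense in $\mathcal H_j^*$ for every integer $j\ge1$. Indeed, each restriction map $\mathcal H_{i+1}^*\to\mathcal H_i^*$ has dense range, by injectivity. Starting from $\ell_j\in\mathcal H_j^*$, choose $\ell_{i+1}\in\mathcal H_{i+1}^*$ within $\varepsilon2^{-i}$ of $\ell_i$ in each of the norms of $\mathcal H_j^*,\dots,\mathcal H_i^*$. The limit is continuous and lies within $\varepsilon$ of $\ell_j$.

Since $\theta<1$, we can choose integers $-1=k_0<k_1<\cdots$ such that

$$\prod_{i=1}^j\Big(2+\exp\big(C_i(1+d_k)^\theta\big)\Big)\le e^{d_k/j}\qquad(j\ge2,\ k>k_{j-1}).\tag{22}$$

Here $C_i$ is the constant in (21) for $T=i$.

By density, we can approximate $\Pi^j_{k_j}$, in the operator norm of $\mathcal H_j$, by a continuous map $A:\mathcal H_\infty\to V_{k_j}$. Replace $A$ by $(A|_{V_{k_j}})^{-1}A$. Then average over $O(2)$ and conjugation. The result is a continuous equivariant projection $A_j$ onto $V_{k_j}$, as close to $\Pi^j_{k_j}$ as we wish.

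Using (16) and the uniform bound on $U$, we may thus arrange that
$$\|(\Pi^j_kA_j-\Pi^j_k)f\|_t\le\|f\|_t\qquad(k\le k_j,\ |t|\le j).$$

For $k_{j-1}<k\le k_j$ define
$$1-\Pi_k=(1-A_1)\cdots(1-A_{j-1})(1-\Pi_k^jA_j).$$
The right side kills $V_k$ and equals the identity modulo $V_k$. So $\Pi_k$ is a projection onto $V_k$.

For $k\le l\le k_j$ we have $(1-\Pi^j_kA_j)(1-\Pi_l^jA_j)=1-\Pi^j_lA_j$. It follows that the ranges of the operators $1-\Pi_k$ decrease with $k$. This gives $\Pi_k\Pi_l=\Pi_{\min(k,l)}$.

The norm bound follows from (21) and (22), because for fixed $t$ only finitely many factors have index less than $|t|$. ∎

Put $P_k=\Pi_k-\Pi_{k-1}$, with $\Pi_{-1}=0$. Since $1-\Pi_k$ kills $V_k$, Lemma 5 and (17) give

$$f=\sum_kP_kf\quad\text{in }\mathcal H_t,\qquad\text{for }f\in\mathcal H_s\text{ and }s<t.\tag{23}$$

Since $P_k$ kills $V_{k-1}$, they also give, for $t\ge s$,
$$\|P_kf\|_t\le K_{s,t,\varepsilon}\,e^{-d_k(t-s-\varepsilon)}\|f\|_s .$$
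By (16), the same bound holds for $t<s$.

Choose a basis $(\mathcal O_C)$ of each space $P_kV$, orthonormal in $\mathcal H_0$, and assign it the dimension $[C]=d_k$. For $k=0$, use $\mathbf 1$ as the basis vector instead. Let $\ell^C(f)$ be the coordinates of $P_kf$. The last bound, with $t=0$ or with $s=0$, gives

$$|\ell^C(f)|\le K_{s,\varepsilon}\,e^{(s+\varepsilon)[C]}\|f\|_s,\qquad\|\mathcal O_C\|_t\le K_{t,\varepsilon}\,e^{(-t+\varepsilon)[C]}.\tag{24}$$

### 3.4 The coefficients and their properties

In (15), take $\Omega$ to be a disc with centre $x_0$ and radius $e^t$ that contains all the points. Define
$$\big[\psi_1(x_1)\cdots\psi_N(x_N)\big]_{x_0}=E[I_\Omega\mid X^{x_0}_t]\in\mathcal H_t .$$
By the Markov property, this element of $\mathcal H_\infty$ is independent of all the radii. Set
$$\mathcal C^B_{A_1\dots A_N}(x_1,\dots,x_N)=\ell^B\Big(\big[\mathcal O_{A_1}(x_1)\cdots\mathcal O_{A_N}(x_N)\big]_{x_N}\Big).$$
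Below we write $\psi_i=\mathcal O_{A_i}$.

**Proof of (a).** More generally, let $1\le M\le N$, and suppose that
$$\max_{i\le M}|x_i-z|<e^s<e^t<e^{t'}<\min_{j>M}|x_j-z| .$$
Let $D'$ be the disc of radius $e^{t'}$ about $z$. For $j>M$, choose small disjoint discs $D_j$ about $x_j$, outside $D'$. Choose a disc $\Omega$ about $x_0$, of radius $e^T$, that contains all these discs.

For $f\in\mathcal H_t$ put
$$\Gamma f=E\Big[(U(t',t)f)(X^z_{t'})\prod_{j>M}\psi_j[D_j]\;e^{-gS(\Omega\setminus(D'\cup\bigcup D_j))}\;\Big|\;X^{x_0}_T\Big].$$
By (13), the first factor has $L^p$ norm at most $K\|f\|_t$ for some $p>2$. The other factors lie in every $L^q$ with $q<\infty$. So Hölder's inequality shows that $\Gamma:\mathcal H_t\to\mathcal H_T$ is bounded.

By definition,
$$\Gamma\mathcal O_C=[\mathcal O_C(z)\,\psi_{M+1}(x_{M+1})\cdots\psi_N(x_N)]_{x_0}.$$
Now take $f=[\psi_1(x_1)\cdots\psi_M(x_M)]_z\in\mathcal H_s$. The Markov property at $\partial D'$ gives
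$$\Gamma f=[\psi_1(x_1)\cdots\psi_N(x_N)]_{x_0}.$$

Applying $\ell^B\Gamma$ to (23) yields

$$\ell^B(\Gamma f)=\sum_C\ell^C(f)\,\ell^B(\Gamma\mathcal O_C).\tag{25}$$

For $z=x_M$ and $x_0=x_N$, this is (1).

By (24), the term indexed by $C$ has modulus at most $Ke^{-(t-s-2\varepsilon)[C]}$. There are $e^{O(\sqrt D)}$ indices with $[C]\le D$. We may take $e^{s-t}$ arbitrarily close to $\xi$ and $\varepsilon$ arbitrarily small. This proves (a).

**Proof of (b).** Repeat the argument with the given region $\Omega$. In the definition of $\Gamma$, replace the conditional expectation by $E[\,\cdot\,]/Ee^{-gS(\Omega)}$. This gives a bounded functional on $\mathcal H_t$. Applying it to (23) and using (24) proves (b).

**Proof of (c).** Covariance and compatibility with conjugation follow from the invariance of the free field and the equivariance of the $P_k$. Symmetry is immediate from (15). The statement about $\mathbf 1$ follows from the Markov property.

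*Scaling.* Scale all the discs together with the points. The product at the points $\epsilon x_i$ then lies in $\mathcal H_s$, with $e^s$ a fixed multiple of $\epsilon$. By Hölder's inequality and (14), its norm is $O(\epsilon^{-a})$.

If $[B]=d_k$, the functional $\ell^B$ is bounded on $\mathcal H_0$ and kills $V_{k-1}$. So (17) gives $|\ell^B(f)|\le Ke^{[B]s}\|f\|_s$ for $s\le0$. Together these give the bound $O(\epsilon^{[B]-a})$.

*Analyticity.* By translation invariance, it suffices to treat
$$F(x_1,\dots,x_N)=\ell^B\big([\psi_1(x_1)\cdots\psi_N(x_N)]_0\big)$$
near a fixed configuration $x^*$ of distinct points.

Choose $z\ne x_1^*$ close to $x_1^*$, and apply (25) with $M=1$. Replace $x_1$ by $z+e^{i\alpha}(x_1-z)$. By covariance and Lemma 4, the terms with $[C]=d_k$ sum to a trigonometric polynomial in $\alpha$ of degree at most $d_k+[A_1]$.

This polynomial is bounded by $Ke^{-\gamma d_k}$ for some $\gamma>0$. The bound is uniform in $\alpha$ and in $x$ near $x^*$, because the Hölder bounds above depend only on the fields and the radii.

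A trigonometric polynomial of degree $n$ grows by at most the factor $e^{n|\operatorname{Im}\alpha|}$ off the real axis. Hence $F$, as a function of $\alpha$, extends holomorphically to a fixed strip, with a uniform bound.

Do the same with a second centre $z'$, not collinear with $z$ and $x_1^*$. The functions $|x_1-z|$ and $|x_1-z'|$ are analytic coordinates near $x_1^*$. Their coordinate lines are the two families of circles just considered.

Repeating this for each point gives $2N$ analytic coordinates near $x^*$. In each coordinate $j$ we have $|\partial_j^nF|\le K^{n+1}n!$ for all $n$, uniformly on a neighbourhood. A function satisfying such uniform bounds in each variable separately is jointly real analytic [16]. This completes the proof of Theorem 2. ∎
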